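\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\ess}{\operatorname{ess}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The spectral band of the 2D Euler operator by rescaling]
{The Spectral Band of the Linearized 2D Euler Operator by Rescaling at a Saddle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Euler equations, essential spectrum, hyperbolic stagnation point}

\begin{abstract}
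We give a short proof of the theorem of Shvidkoy and Latushkin that, for a
steady planar flow with a positive Lyapunov exponent, the essential spectra of
the linearized Euler operator and of its group are a solid strip and a solid
annulus. The proof rescales the resolvent of the transport operator at a
stagnation point and evaluates one integral.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of
\cite{SL1}. That theorem identifies the essential spectrum of the linearized
two-dimensional Euler operator $L$, acting on vorticities with one derivative
in $L_2$, with the strip $|\re\alpha|\le\Lambda$. Here $\Lambda>0$ is the
maximal Lyapunov exponent of the steady flow.

The link between stretching of trajectories and the essential spectrum comes
from \cite{FV,V,LV}. The proof in \cite{SL1}, which rests on \cite{SL2}, builds
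approximate eigenfunctions in long flow boxes around the separatrices of a
saddle. A later approach, valid for general advective equations, uses
pseudodifferential operators and Ma\~n\'e sequences \cite{S1,S2}. For the
spectrum in $L_2$ see \cite{C}.

Let $u$ be a smooth steady solution of the Euler equations on
$\T^2=\R^2/2\pi\Z^2$, so that $\dv u=0$, and let $\varphi_t$ be its
area-preserving flow. Let $H=H^0_1$ be the Sobolev space of complex functions
on $\T^2$ with zero mean and norm $\|w\|_H=\|\nabla w\|_2$, where $\|\cdot\|_2$
is the $L_2$-norm. As in \cite{SL1,SL2}, write
\[
L=-A+T,\qquad Aw=\langle u,\nabla\rangle w,\qquad
Tw=-\langle\curl^{-1}w,\nabla\rangle\curl u,
\]
where $\curl^{-1}w$ is the divergence-free field with zero mean and curl $w$.
The operator $A$ is the generator of the group $e^{tA}w=w\circ\varphi_t$ on
$H$. Since $\curl^{-1}$ gains a derivative, $\|Tw\|_H\lesssim\|w\|_2$. Hence
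$T$ is compact on $H$, and $L$, with the domain of $A$, also generates a group.

Our argument uses two observations. First, $e^{tA}$ preserves the $L_2$-norm.
So for $\re\alpha>0$ the resolvent of $A$ on $H$, if it exists, must be given by
\begin{equation}\label{R}
Rf(x)=\int_0^\infty e^{-\alpha t}f(\varphi_t(x))\,dt .
\end{equation}
Second, $\|\nabla f\|_2$ is invariant under dilations of the plane. So a bound
for $R$ survives magnification at a saddle, which replaces $\varphi_t$ by a
linear flow. For the linear flow the integral \eqref{R} can be evaluated, and
the bound fails when $\re\alpha\le\Lambda$. No approximate eigenfunctions,
invariant manifolds, flow boxes or ergodic theorems are needed, and no result
of \cite{SL1,SL2} is assumed.

Following \cite{SL2}, we let $\sigma_{\ess}(B)$ be the spectrum $\sigma(B)$
with the isolated eigenvalues of finite algebraic multiplicity removed. We write
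$a\lesssim b$ for an inequality up to a constant factor. Besides the Fredholm
alternative, the proof of the Theorem uses two textbook facts.
\begin{enumerate}
\item[(i)] If $B$ generates a strongly continuous group, then
$e^{t\sigma(B)}\subset\sigma(e^{tB})$ for all real $t$
\cite[Thm.~IV.3.6]{EN}.
\item[(ii)] If $F$ is an analytic family of compact operators on a connected
open subset of $\C$ and $I+F(z)$ is invertible for some $z$, then
$(I+F(z))^{-1}$ is meromorphic there, with principal parts of finite rank
\cite[Thm.~XIII.13]{RS}.
\end{enumerate}

\section{Results}

The maximal Lyapunov exponent of the flow is
\begin{equation}\label{Lambda}
\Lambda=\lim_{t\to\infty}t^{-1}\log\max_{x\in\T^2}\|D\varphi_t(x)\|.
\end{equation}
A $2\times2$ matrix of determinant one has the same norm as its inverse. Thus
$\max\|D\varphi_{-t}\|=\max\|D\varphi_t\|$, and $u$ and $-u$ have the same
$\Lambda$. Put
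\[
S=\{\alpha\in\C:|\re\alpha|\le\Lambda\},\qquad
S_t=\{z\in\C:e^{-|t|\Lambda}\le|z|\le e^{|t|\Lambda}\}.
\]

\begin{theorem*}[Shvidkoy--Latushkin]
Let $\Lambda>0$. Then $\sigma_{\ess}(L)=S$, and $\sigma_{\ess}(e^{tL})=S_t$
for every real $t\ne0$.
\end{theorem*}

The value $t=0$, at which $e^{tL}=I$, must of course be left out. We need one
fact about the flow.

\begin{lemma}\label{saddle}
If $\Lambda>0$, there is a point $y$ such that $u(y)=0$ and $Du(y)$ has the
eigenvalues $\pm\Lambda$.
\end{lemma}

This is known: in \cite[Rem.~6]{SL2}, with a reference to \cite{FSV}, it is
deduced from the Multiplicative Ergodic Theorem. The Appendix contains a direct
proof from \eqref{Lambda}.

\begin{proof}[Proof of Theorem]
\emph{Step 1. If $0<\lambda=\re\alpha\le\Lambda$, then $\alpha\in\sigma(A)$.}
Suppose not. For a smooth $f\in H$ let $w=(\alpha-A)^{-1}f$. Then
$\partial_t(e^{-\alpha t}e^{tA}w)=-e^{-\alpha t}f\circ\varphi_t$, and
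$e^{-\alpha t}e^{tA}w\to0$ in $L_2$ as $t\to\infty$. Integration gives $w=Rf$.
Since $R$ maps constants to constants, it follows that
\begin{equation}\label{bound}
\|\nabla Rf\|_2\le C\|\nabla f\|_2\qquad\text{for all }f\in C^\infty(\T^2).
\end{equation}

Place the origin at the point $y$ of Lemma~\ref{saddle}, and put $J=Du(0)$.
Given $g\in C_c^\infty(\R^2)$ and a small $\eps>0$, let $f_\eps$ be the
periodic function equal to $g(x/\eps)$ on $(-\pi,\pi)^2$. Set
$G_\eps(x)=(Rf_\eps)(\eps x)$. For fixed $t$ and $x$ we have
$\eps^{-1}\varphi_t(\eps x)\to D\varphi_t(0)x=e^{tJ}x$ as $\eps\to0$, and so
$f_\eps(\varphi_t(\eps x))\to g(e^{tJ}x)$. By dominated convergence in
\eqref{R},
\begin{equation}\label{limit}
G_\eps(x)\longrightarrow G(x):=\int_0^\infty e^{-\alpha t}g(e^{tJ}x)\,dt ,
\qquad x\in\R^2 .
\end{equation}
Also $|G_\eps|\le\|g\|_\infty/\lambda$, so $G_\eps\to G$ as distributions. By
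\eqref{bound} and scale invariance, the $L_2$-norm of $\nabla G_\eps$ on the
square $(-\pi/\eps,\pi/\eps)^2$ is at most $C\|\nabla g\|_2$. Therefore
$\nabla G\in L_2(\R^2)$.

Take linear coordinates in which
$e^{tJ}(p,q)=(e^{-\Lambda t}p,e^{\Lambda t}q)$. Choose a nonzero smooth
function $b\ge0$ supported in $(1,2)$, and let
\[
g(p,q)=p^{-\alpha/\Lambda}\,b(p)\,b(pq),
\]
extended by zero to $p\le0$. This is in $C^\infty_c(\R^2)$. In \eqref{limit}
the factor $e^{-\alpha t}$ cancels, and for $p>2$ we obtain
\begin{equation}\label{G}
G(p,q)=p^{-\alpha/\Lambda}b(pq)\int_0^\infty b(e^{-\Lambda t}p)\,dt
=c\,p^{-\alpha/\Lambda}b(pq),
\end{equation}
where $c=\Lambda^{-1}\int_1^2b(r)\,dr/r>0$. Since $\lambda\le\Lambda$,
\[
\int_2^\infty\!\!\int_\R|\partial_qG|^2\,dq\,dp
=c^2\|b'\|_2^2\int_2^\infty p^{1-2\lambda/\Lambda}\,dp=\infty ,
\]
a contradiction.

\smallskip
\emph{Step 2. $\sigma(A)=S$ and $\sigma(e^{tA})=S_t$ for $t\neq0$.}
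Step~1 for $u$ and for $-u$ gives $S\subset\sigma(A)$, because the spectrum is
closed. The chain rule gives $\|e^{tA}\|\le\max\|D\varphi_t\|$. Hence $e^{tA}$
and its inverse both have spectral radius at most $e^{|t|\Lambda}$. By (i),
\[
S_t=e^{tS}\subset e^{t\sigma(A)}\subset\sigma(e^{tA})\subset S_t ,
\]
which yields both equalities.

\smallskip
\emph{Step 3. Passage from $A$ to $L$.}
Let $(P,Q)$ be either $(-A,L)$ or $(e^{-tA},e^{tL})$ with $t\ne0$. By Step~2 it
remains to show that $\sigma_{\ess}(Q)=\sigma(P)$. The operator $K=Q-P$ is
compact. In the first case $K=T$. In the second,
$Kw=\int_0^te^{(t-s)L}Te^{-sA}w\,ds$, so again $\|Kw\|_H\lesssim\|w\|_2$.

Suppose that $z\notin\sigma(Q)$ and $z$ is not an eigenvalue of $P$. Then
\[
(P-z)(Q-z)^{-1}=I-K(Q-z)^{-1}
\]
is injective, hence invertible by the Fredholm alternative. So
$z\notin\sigma(P)$. Because $e^{tA}$ preserves the $L_2$-norm, the eigenvalues
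of $P$ lie on the imaginary axis in the first case and on the unit circle in
the second. The rest of the strip or annulus $\sigma(P)$ is dense in it. Thus
$\sigma(P)\subset\sigma(Q)$. As $\sigma(P)$ has no isolated points,
$\sigma(P)\subset\sigma_{\ess}(Q)$.

Conversely, $\C\setminus\sigma(P)$ has two components, and each contains a
resolvent point of $Q$. In the first case take $|\re z|$ large; in the second
take $z=0$ or $|z|$ large. Apply (ii) on each component to
$(Q-z)(P-z)^{-1}=I+K(P-z)^{-1}$. It shows that $(Q-z)^{-1}$ is meromorphic
there with residues of finite rank. So outside $\sigma(P)$ the spectrum of $Q$
consists of isolated eigenvalues of finite algebraic multiplicity.
\end{proof}

\begin{remark}
The inclusion $\sigma(P)\subset\sigma(P+K)$ in Step~3 holds for every compact
$K$. Hence the same proof gives the Theorem when the Weyl spectrum of an
operator $B$ is defined as $\bigcap_K\sigma(B+K)$.
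\end{remark}

The construction in \cite{SL1} also produces weakly null approximate
eigenfunctions. They are not needed above, but they can be recovered from the
same formula \eqref{G}, as we show in the Appendix.

\begin{proposition}\label{weyl}
Let $\Lambda>0$ and $\alpha\in S$. There are smooth unit vectors $w_n\in H$,
converging weakly to zero, such that $(L-\alpha)w_n\to0$ and
$(e^{tL}-e^{t\alpha})w_n\to0$ in $H$ for every $t$. Moreover, neither
$L-\alpha$ nor $e^{tL}-e^{t\alpha}$, $t\ne0$, is semi-Fredholm.
\end{proposition}

Consequently the Theorem holds for each of the five essential spectra in
\cite[Ch.~IX]{EE}.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{proof}[Proof of Lemma~\ref{saddle}]
We start with the maximization familiar from the lemmas of Pliss and Ma\~n\'e
(cf.\ \cite{CL}). Fix $\nu<\Lambda$, and let $(t,x,v)$ maximize
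$e^{-\nu t}|D\varphi_t(x)v|$ over $0\le t\le N$, $x\in\T^2$, $|v|=1$. By
\eqref{Lambda} the maximum, and with it $t$, tends to infinity as
$N\to\infty$. Put $z=\varphi_t(x)$ and
$\eta=D\varphi_t(x)v/|D\varphi_t(x)v|$. Comparing the times $t-s$ and $t$ gives
$|D\varphi_{-s}(z)\eta|\le e^{-\nu s}$ for $0\le s\le t$. Let $N\to\infty$ and
then $\nu\uparrow\Lambda$, along subsequences. By compactness we get a point
$z$ and a unit vector $\eta$ with
\begin{equation}\label{contract}
|D\varphi_{-s}(z)\eta|\le e^{-\Lambda s}\qquad\text{for all }s\ge0 .
\end{equation}

Since $D\varphi_{-s}(z)u(z)=u(\varphi_{-s}(z))$ and $\det D\varphi_{-s}=1$,
\[
\det[u(z),\eta]=\det[u(\varphi_{-s}(z)),D\varphi_{-s}(z)\eta]\longrightarrow0
\qquad(s\to\infty).
\]
So $u(z)$ is a multiple of $\eta$, possibly zero, and \eqref{contract} gives
$|u(\varphi_{-s}(z))|\le|u(z)|e^{-\Lambda s}$. The backward orbit of $z$
therefore has finite length and converges to a point $y$ with $u(y)=0$. For
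$\tau>0$, \eqref{contract} and the chain rule give
\[
e^{\Lambda\tau}\le\|D\varphi_{n\tau}(\varphi_{-n\tau}(z))\|^{1/n}
\le\Big(\prod_{j=1}^n\|D\varphi_\tau(\varphi_{-j\tau}(z))\|\Big)^{1/n}
\longrightarrow\|D\varphi_\tau(y)\|
\]
as $n\to\infty$. By this and \eqref{Lambda}, $e^{\tau Du(y)}=D\varphi_\tau(y)$
has exponential growth rate exactly $\Lambda$. So $Du(y)$ has an eigenvalue
with real part $\Lambda>0$. A real $2\times2$ matrix with zero trace has real
or purely imaginary eigenvalues, of opposite signs. Hence they are
$\pm\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{weyl}]
First let $0<\lambda=\re\alpha\le\Lambda$. We claim that there is no estimate
\begin{equation}\label{below}
\|\nabla w\|_2\le C\|\nabla(A-\alpha)w\|_2,\qquad w\in C^\infty(\T^2).
\end{equation}
To see this, we test it on functions oscillating across the streamlines, as in
the geometric optics of \cite{LV,S1}. The weight $|u|$ that results is the one
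found in \cite{SL1,SL2}.

The field $u^\perp=(-u_2,u_1)$ has zero curl, so $u^\perp=m+\nabla\psi$ with
$m\in\R^2$ and $\psi$ real and periodic. By Dirichlet's approximation theorem
there are $n_k\in\Z^2$ such that $\delta_k=n_k-km\to0$ along a sequence of
integers $k\to\infty$. The periodic functions
$E_k=\exp i(\langle n_k,x\rangle+k\psi)$ satisfy
\[
\nabla E_k=i(ku^\perp+\delta_k)E_k,\qquad AE_k=i\langle u,\delta_k\rangle E_k.
\]
Inserting $w=k^{-1}E_ka$ in \eqref{below} and letting $k\to\infty$, we get
$\|ua\|_2\le C\|u\,(A-\alpha)a\|_2$ for every smooth scalar function $a$. For
$f$ smooth take $a=\int_0^Ne^{-\alpha t}f\circ\varphi_t\,dt$. Then
$(A-\alpha)a=e^{-\alpha N}f\circ\varphi_N-f$, and $N\to\infty$ gives
\[
\|u\,Rf\|_2\le C\|uf\|_2 .
\]
Now take $f=f_\eps$ from Step~1 and rescale. Since $u(\eps x)/\eps\to Jx$
locally uniformly, \eqref{limit} and Fatou's lemma give
$\|(Jx)G\|_2\le C\|(Jx)g\|_2<\infty$. But $|p|\lesssim|Jx|$, and by \eqref{G},
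\[
\int_2^\infty\!\!\int_\R p^2|G|^2\,dq\,dp
=c^2\|b\|_2^2\int_2^\infty p^{1-2\lambda/\Lambda}\,dp=\infty .
\]
This proves the claim. Adding a constant to $w$ changes neither side of
\eqref{below}, so the estimate fails on smooth elements of $H$. Replacing $u$
by $-u$ covers $-\Lambda\le\re\alpha<0$.

Given any $\alpha\in S$, we can therefore choose $\alpha_n\to\alpha$ in $S$,
with $\re\alpha_n\ne0$, and smooth unit vectors $w_n\in H$ such that
$\|(A+\alpha_n)w_n\|_H\le|\re\alpha_n|/n$. Since $A$ is skew-symmetric in
$L_2$,
\[
|\re\alpha_n|\,\|w_n\|_2\le\|(A+\alpha_n)w_n\|_2\le|\re\alpha_n|/n .
\]
Thus $w_n\to0$ in $L_2$, hence weakly in $H$, and $\|Tw_n\|_H\to0$. It follows
that $(L-\alpha)w_n\to0$ in $H$, and then
\[
(e^{tL}-e^{t\alpha})w_n=\int_0^te^{(t-s)\alpha}e^{sL}(L-\alpha)w_n\,ds
\longrightarrow0 .
\]

Finally, let $\alpha\in S$, $\re\alpha\ne0$ and $t\ne0$. The operators
$-A-\alpha$ and $e^{-tA}-e^{t\alpha}$ are injective and send the unit vectors
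$w_n$ to a null sequence. So their ranges are not closed, and they are not
semi-Fredholm. The semi-Fredholm property is stable under compact perturbations
and under bounded perturbations of small norm \cite[\S IV.5]{K}. The first kind
of stability gives the last assertion for $\re\alpha\ne0$, and the second
extends it to $\re\alpha=0$.
\end{proof}

\end{document}
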